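\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\te}{\theta}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\pd}{\partial}
\newcommand{\BOm}{\overline{\Om}}
\newcommand{\tcB}{\mathcal{B}(\BOm)}
\newcommand{\Per}{\mathrm{Per}_{\mathrm{hyp}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
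\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Generic obstructions to topological relaxation]{A short proof of the generic obstructions\\ to topological relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enciso and Peralta-Salas proved that, on an analytic axisymmetric toroidal domain, a locally generic divergence-free field is not topologically equivalent to a magnetohydrostatic (MHS) equilibrium. We give a short proof of their theorem, including its dynamical criterion. One elementary perturbation lemma yields both the generic non-integrability and the fast growth of periodic orbits, so no KAM theory, closing lemma, Kupka--Smale theorem or suspension theorem is needed. The rigidity of non-integrable equilibria follows from an integration by parts. We also show that the fields which cannot relax are residual in the whole space of braided fields.
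\end{abstract}

\maketitle

\section{Introduction}

In a perfectly conducting incompressible plasma, the magnetic field is carried along by a volume-preserving flow. Arnold~\cite{Arnold} and Moffatt~\cite{Moffatt} proposed to exploit this in order to construct equilibria whose field lines have a prescribed topology, whereas Parker~\cite{Parker} argued that most topologies are incompatible with a smooth equilibrium. A rigorous version of Parker's claim was obtained by Enciso and Peralta-Salas~\cite{EP}. The purpose of this paper is to give a simpler proof of their result.

\subsection{Obstructions to topological relaxation}

Let $\Om\subset\RR^3$ be an axisymmetric toroidal domain with analytic boundary and outer normal~$N$. In cylindrical coordinates $(r,\te,z)$, its closure is obtained by rotating a section $\Si:=\BOm\cap\{\te=0\}$ that lies in $\{r>0\}$ and is diffeomorphic to a closed disk. An \emph{MHS equilibrium} is a field $u\in C^\infty(\BOm,\RR^3)$ such that
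\[
u\times\curl u+\nabla P=0\,,\qquad \Div u=0\,,\qquad u|_{\pd\Om}\cdot N=0
\]
for some $P\in C^\infty(\BOm)$. A field~$B$ is \emph{topologically equivalent} to~$u$ if $u=X_*B$ for a smooth volume-preserving diffeomorphism $X$ of~$\BOm$.

We work in the space of \emph{braided fields}
\[
\tcB:=\{B\in C^\infty(\BOm,\RR^3): \Div B=0,\ B|_{\pd\Om}\cdot N=0,\ B^\te>0\}\,,
\]
where $B^\te:=d\te(B)$, with the $C^\infty$ topology. It is open in a Fr\'echet space, so it is a Baire space. A subset is \emph{locally generic} if it is residual in a nonempty open set. Each $B\in\tcB$ has a first return map $\Pi_B:\Si\to\Si$, its \emph{Poincar\'e map}, which depends continuously on~$B$. We write $\Per(\Pi_B,n)$ for the set of its hyperbolic periodic points of least period~$n$. A circle diffeomorphism is \emph{Morse--Smale} if its periodic set is finite, nonempty and made of hyperbolic points.

\begin{theorem}[{\cite[Theorem 1.1]{EP}}]\label{T.main}
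The braided fields that are topologically equivalent to no MHS equilibrium form a locally generic subset of~$\tcB$.

Specifically, there are positive integers $\{N_{j,k}(n)\}_{j,k,n\geq1}$, depending only on~$\Om$, such that $B\in\tcB$ is topologically equivalent to no MHS equilibrium whenever:
\begin{enumerate}
\item[(i)] $\Pi_B|_{\pd\Si}$ is Morse--Smale.
\item[(ii)] Every $h\in C^\infty(\Si)$ with $h\circ\Pi_B=h$ is constant.
\item[(iii)] $\displaystyle\limsup_{n\to\infty}\frac{\#\Per(\Pi_B,n)}{N_{j,k}(n)}=\infty$ for all $j,k\geq1$.
\end{enumerate}
The fields with these three properties are residual, and hence dense, in a nonempty open subset of~$\tcB$.
\end{theorem}

\begin{remark}
As in~\cite[Appendix C]{EP}, we rule out the weaker relation of \emph{orbital equivalence}: $u=gX_*B$, where $g$ is a smooth positive function and $X$ is any smooth diffeomorphism of~$\BOm$. Note that $X(\Si)$ is then a global section of~$u$, with return map $X\circ\Pi_B\circ X^{-1}$.
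\end{remark}

\begin{remark}
The word ``locally'' can be deleted from the first sentence of Theorem~\ref{T.main}; see Appendix~\ref{A.global}. In~\cite[Remark 1.3]{EP}, density in the whole of~$\tcB$ is conditional on the conjectured density of the Newhouse domain.
\end{remark}

\subsection{Comparison with earlier work}

We keep the strategy of~\cite{EP}. A non-integrable equilibrium must lie in one of countably many finite-dimensional spaces of analytic fields, and this limits the growth of its periodic orbits.

The main simplification concerns the genericity of (i)--(iii). In~\cite{EP} this question is transferred to a group of disk maps by means of theorems of Dacorogna--Moser and Treschev. Condition~(i) is then derived from an extension lemma of Tsuboi. Condition~(ii) is derived from Robinson's Kupka--Smale theorem, combined with either the closing lemma of Pirnapasov--Prasad or Moser's twist theorem; on closed manifolds, Cardona~\cite{Cardona} also obtains generic non-integrability from KAM theory. Condition~(iii) comes from a theorem of Asaoka~\cite{Asaoka}, again based on KAM theory.

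We use none of these results. The field is perturbed by an explicit formula, and (ii) and~(iii) both follow from Lemma~\ref{L.key}, which breaks a regular level of a first integral into arbitrarily many hyperbolic orbits. It gives~(ii) because, as was known to Poincar\'e, a first integral is critical at each such orbit. It gives~(iii) because a small perturbation creates a local first integral around an elliptic orbit. The lemma is a twist-free variant of the perturbation in~\cite[Section 2]{Asaoka}, and the idea of perturbing a map to its Birkhoff normal form can be found in the work of Gelfreich and Turaev~\cite{GT}.

In the analytic part we borrow from~\cite{EP} the idea of differentiating an equilibrium with respect to~$\te$, but an orthogonality identity replaces the spectral and solvability theory of curl. We also count closed orbits of the flow, so that no auxiliary sections have to be constructed.

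The paper is organized as follows. In Section~\ref{S.outline} we deduce Theorem~\ref{T.main} from a genericity theorem and a rigidity theorem, which are proved in Sections~\ref{S.generic} and~\ref{S.rigidity}. The appendix plays no role in the proof of Theorem~\ref{T.main}.

\section{Proof of the main theorem}\label{S.outline}

For $\la\in\RR$, consider the following space, with the $L^2$ norm $\|\cdot\|$:
\[
E_\la:=\{u\in C^\infty(\BOm,\RR^3):\curl u=\la u,\ \Div u=0,\ u|_{\pd\Om}\cdot N=0\}\,.
\]
We shall use four standard facts.
\begin{enumerate}
\item[(A)] For $\la\neq0$, the space $E_\la$ is finite-dimensional (by Gaffney's inequality $\|u\|_{H^1}\leq C_\la\|u\|$ on~$E_\la$ and Rellich's theorem), and its elements extend analytically to a neighborhood of~$\BOm$ (by elliptic regularity; see~\cite[Theorem A.1]{ELP}).
\item[(B)] If $A\subset\RR^p\times\RR^q$ is compact and semianalytic (that is, locally defined by finitely many analytic equations and inequalities), then the number of connected components of $A_c:=\{y:(c,y)\in A\}$ is bounded independently of $c\in\RR^p$ (Gabrielov; see~\cite[Theorem 3.14]{BM}).
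\item[(C)] Morse--Smale diffeomorphisms are open and dense among the $C^\infty$ diffeomorphisms of the circle~\cite[Section 4.4]{PM}.
\item[(D)] Let a smooth area-preserving surface map have a fixed point with eigenvalues $e^{\pm i\alpha}$, where $\alpha/\pi$ is irrational. For each $k\geq1$ there is a Darboux coordinate $\zeta\in\CC$, centered at that point, in which the map reads $\zeta\mapsto\zeta e^{ia(|\zeta|^2)}+O(|\zeta|^{k+1})$, with $a$ a real polynomial (Birkhoff normal form of finite order; see~\cite[Appendix 7]{ArnoldBook}).
\end{enumerate}

\subsection{Genericity and rigidity}

Let $\cE\subset\tcB$ be the set of fields whose Poincar\'e map has an \emph{elliptic} periodic point in the interior of~$\Si$, meaning a point~$p$ of least period~$m$ with $|\tr D\Pi_B^m(p)|<2$.

\begin{theorem}\label{T.generic}
Conditions (i) and (ii) hold on a residual subset of~$\tcB$. The set~$\cE$ is open and nonempty and, for any choice of positive integers $N_{j,k}(n)$, condition~(iii) holds on a residual subset of~$\cE$.
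\end{theorem}

The second ingredient is a version of~\cite[Theorem 2.7]{EP}.

\begin{theorem}\label{T.rigidity}
There is a sequence $\{\la_j\}_{j\geq1}$ of nonzero real numbers such that every MHS equilibrium that is orbitally equivalent to a braided field satisfying~(ii) belongs to some~$E_{\la_j}$.
\end{theorem}

\subsection{Counting closed orbits and conclusion of the proof}

The integers in Theorem~\ref{T.main} are provided by the next lemma.

\begin{lemma}\label{L.count}
There are positive integers $N_{j,k}(n)$ with the following property. If $B\in\tcB$ is orbitally equivalent to a field in~$E_{\la_j}$, then there is~$k$ such that $\#\Per(\Pi_B,n)\leq N_{j,k}(n)$ for all~$n$.
\end{lemma}

\begin{proof}
The flow $\phi_u^t$ of $u\in E_{\la_j}$ preserves~$\BOm$, and by~(A) the point $\phi_u^t(x)$ depends analytically on $(u,x,t)$ in a neighborhood of $E_{\la_j}\times\BOm\times\RR$. Hence
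\[
A:=\{(u,x,t)\in E_{\la_j}\times\BOm\times[0,kn]:\|u\|\leq k,\ \phi_u^t(x)=x\}
\]
is compact and semianalytic. By~(B), there is a positive integer $C_{j,k}(n)$ that bounds the number of components of each fiber~$A_u$. Set $N_{j,k}(n):=n\,C_{j,k}(n)$.

Suppose that $u=gX_*B\in E_{\la_j}$, and take $k$ larger than $\|u\|$ and than all the first return times of~$u$ to~$X(\Si)$. If $p\in\Per(\Pi_B,n)$, the orbit~$\ga$ of~$u$ through $X(p)$ is closed, with least period $T\leq kn$. The compact connected set $\ga\times\{T\}$ is open in~$A_u$. Indeed, if $(x,t)\in A_u$ is close to it, the orbit of~$x$ closes up after following $\ga$ once, so it contains a point $X(p')$ with $p'\in\Si$ close to~$p$ and $\Pi_B^n(p')=p'$. A hyperbolic fixed point is isolated, so $p'=p$, whence $x\in\ga$ and $t=T$. Thus $\ga\times\{T\}$ is a component of~$A_u$. Each component arises in this way from at most $n$ points~$p$, and the bound follows.
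\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
If $B$ satisfies~(ii) and is orbitally equivalent to an MHS equilibrium, this equilibrium lies in some $E_{\la_j}$ by Theorem~\ref{T.rigidity}, and then (iii) fails by Lemma~\ref{L.count}. By Theorem~\ref{T.generic}, conditions (i)--(iii) hold on a residual subset of the nonempty open set~$\cE$.
\end{proof}

\begin{remark}
Neither here nor in~\cite{EP} are the integers $N_{j,k}(n)$ canonical. The argument applies to any integers with the property stated in Lemma~\ref{L.count}.
\end{remark}

\section{Genericity: proof of Theorem~\ref{T.generic}}\label{S.generic}

\subsection{Two perturbation lemmas}

Let $\nu:=r\,dr\wedge dz\wedge d\te$. The map $B\mapsto\beta:=i_B\nu$ identifies the divergence-free fields tangent to~$\pd\Om$ with the closed 2-forms whose pullback to~$\pd\Om$ vanishes, and $\beta\wedge d\te=B^\te\nu$. For $B\in\tcB$, the pullback $\om$ of~$\beta$ to~$\Si$ is therefore an area form. Let
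\[
\Phi:\Si\times[0,2\pi]\to\BOm
\]
send $(x,\te)$ to the image of~$x$ under the time~$\te$ flow of $B/B^\te$. The form $\Phi^*\beta$ is closed and has $\pd_\te$ in its kernel, so $\Phi^*\beta=\om$. In particular, $\Pi_B=\Phi(\cdot,2\pi)$ preserves~$\om$.

By a \emph{Hamiltonian} we mean a smooth function $H_t(x)$ on $[0,1]\times\Si$ that vanishes for $x\in\pd\Si$. Its vector field is defined by $i_{Y_t}\om=dH_t$, and $\psi_H$ denotes the time one map. The following construction is standard.

\begin{lemma}\label{L.insert}
Let $B\in\tcB$. For each Hamiltonian~$H$ there is $B_H\in\tcB$ with $\Pi_{B_H}=\Pi_B\circ\psi_H$ and $B_H^\te=B^\te$, such that $B_H\to B$ as $H\to0$ in~$C^\infty$.
\end{lemma}

\begin{proof}
Fix a smooth $\tau:[0,2\pi]\to[0,1]$ that equals~$0$ near~$0$ and~$1$ near~$2\pi$. Through~$\Phi$, the formula $K(x,\te):=\tau'(\te)H_{\tau(\te)}(x)$ defines a smooth function on~$\BOm$ that vanishes on~$\pd\Om$. So the closed form $\beta+dK\wedge d\te$ corresponds to a braided field~$B_H$ with $B_H^\te=B^\te$, and $B_H-B$ is linear and continuous in~$H$. The pullback of this form by~$\Phi$ is $\om+dK\wedge d\te$, whose kernel is spanned by $\pd_\te+\tau'(\te)Y_{\tau(\te)}$. Hence the field line that starts at $x\in\Si$ returns at $\Phi(\psi_H(x),2\pi)=\Pi_B(\psi_H(x))$.
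\end{proof}

\begin{lemma}\label{L.key}
Let $B\in\tcB$, and let $h$ be a smooth $\Pi_B$-invariant function on an invariant open set $U\subset\Si\setminus\pd\Si$. Let $D\subset U$ be an open set that meets a compact regular level set~$L$ of~$h$. Given positive integers $n_0$ and $\{a_n\}_{n\geq1}$, each neighborhood of~$B$ contains a field whose Poincar\'e map has, for some $n\geq n_0$, at least $a_n$ hyperbolic points of least period~$n$ in~$D$.
\end{lemma}

\begin{proof}
The map $F:=\Pi_B$ preserves $\om$ and~$h$, so it preserves the Hamiltonian field~$Y$ of~$h$. The set~$L$ consists of finitely many closed orbits of~$Y$, which $F$ permutes. Let $\Ga$ be one that meets~$D$, parametrized by the time $s\in\RR/T\ZZ$ of~$Y$, and let $m\geq1$ be minimal with $F^m(\Ga)=\Ga$. Then $F^m|_\Ga$ is a rotation $s\mapsto s+b$.

Take $H\in C_c^\infty(U)$ equal to~$h$ near~$L$, and put $G:=F\circ\psi_{\ep H}$. This map permutes the components of~$L$ as $F$ does, and $G^m|_\Ga$ is the rotation by $b+m\ep$. Choose an arbitrarily small~$\ep$ for which $(b+m\ep)/T$ is a reduced fraction with denominator $q\geq n_0$. All the points of~$\Ga$ now have least period $n:=mq$ under~$G$.

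Pick $a_n$ points $x_i\in\Ga\cap D$ on distinct orbits of~$G$, and Darboux coordinates $(\xi,\eta)$ centered at each~$x_i$ with $\pd_\xi$ tangent to~$\Ga$ at~$x_i$. Let $Q\in C^\infty_c(U)$ equal $\xi\eta$ near each~$x_i$ and vanish near the other points of these orbits. They remain orbits of $G_t:=G\circ\psi_{tQ}$, and
\[
DG_t^n(x_i)=DG^n(x_i)\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix}.
\]
Since $DG^n(x_i)$ fixes $\pd_\xi$ and has determinant~$1$, the eigenvalues are $e^{\pm t}$. So every~$x_i$ is hyperbolic for arbitrarily small $t>0$, and it remains to apply Lemma~\ref{L.insert} twice.
\end{proof}

\subsection{The Morse--Smale condition}\label{SS.MS}

Take collar coordinates $(s,y)$ in which $\pd\Si=\{y=0\}$ and $\om=\sigma(s,y)\,ds\wedge dy$. If $\rho$ is a diffeomorphism of~$\pd\Si$ close to the identity, the isotopy $s\mapsto s+t(\rho(s)-s)$ is generated by a small vector field $v_t(s)\,\pd_s$. With a fixed cutoff~$\chi$ equal to~$1$ near~$0$, the Hamiltonian $H_t:=\chi(y)\,y\,\sigma(s,0)\,v_t(s)$ is small and satisfies $\psi_H|_{\pd\Si}=\rho$. By Lemma~\ref{L.insert}, the boundary maps of the fields in any neighborhood of~$B$ therefore fill a neighborhood of $\Pi_B|_{\pd\Si}$. By~(C), condition~(i) is open and dense in~$\tcB$.

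\subsection{Non-integrability}

Let $D$ range over a countable basis of open disks of $\Si\setminus\pd\Si$. Let $\cI_D$ be the set of fields satisfying~(i) whose Poincar\'e map has an invariant function $h\in C^\infty(\Si)$ without critical points in~$D$. A field that satisfies~(i) but not~(ii) lies in some~$\cI_D$, so it suffices to prove that $\cI_D$ is nowhere dense.

Let $\cO_D$ be the open set of fields whose Poincar\'e map has a hyperbolic periodic point in~$D$. At such a point~$p$, of period~$n$, an invariant function satisfies $dh(p)\,(D\Pi_B^n(p)-I)=0$, so $dh(p)=0$. Thus $\cI_D\cap\cO_D=\emptyset$.

Now let $B\in\cI_D$, with invariant function~$h$. Each orbit in~$\pd\Si$ tends to one of finitely many periodic orbits, so $h(\pd\Si)$ is finite. Since $h(D)$ is open, Sard's theorem gives a regular value in $h(D)\setminus h(\pd\Si)$. Its level set is compact, meets~$D$ and avoids~$\pd\Si$, so $B\in\overline{\cO_D}$ by Lemma~\ref{L.key}. Hence $\cI_D$ is contained in $\overline{\cO_D}\setminus\cO_D$, which is nowhere dense.

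\subsection{Fast growth of periodic points}

The set $\cE$ is open by the implicit function theorem. If a Hamiltonian equals $\ep|\zeta|^2$ near the origin of a Darboux coordinate~$\zeta\in\CC$, its time one map is there a rotation of angle $2|\ep|$. Applying Lemma~\ref{L.insert} to the field~$\pd_\te$, whose Poincar\'e map is the identity, we see that $\cE\neq\emptyset$.

We claim that the fields admitting $U$, $h$ and $L\neq\emptyset$ as in Lemma~\ref{L.key} are dense in~$\cE$. Let $p$ be an elliptic point of $F:=\Pi_B$ of least period~$m$. The Hamiltonians below have a critical point at~$p$ and vanish near the rest of its orbit, so that $(F\circ\psi_H)^m=F^m\circ\psi_H$ near~$p$. After a first perturbation with $H=\ep|\zeta|^2$ near~$p$, in a Darboux coordinate where $DF^m(p)$ is a rotation, we may assume that (D) applies to~$F^m$.

Given a neighborhood of~$B$, Lemma~\ref{L.insert} provides $k\geq1$ such that $B_H$ lies in it whenever $\|H\|_{C^k}$ is small enough. Take the coordinate given by~(D) for this~$k$, and set
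\[
S(\zeta):=\zeta e^{ia(|\zeta|^2)}\,,\qquad R(\zeta):=F^{-m}(S(\zeta))=\zeta+O(|\zeta|^{k+1})\,.
\]
Near the origin, the maps $R_t(\zeta):=R(t\zeta)/t$ form a smooth area-preserving isotopy from $R_0:=\id$ to $R_1=R$, and $R_t(\zeta)=\zeta+O(|\zeta|^{k+1})$. This isotopy is therefore generated by a smooth local Hamiltonian $W_t(\zeta)=O(|\zeta|^{k+2})$. For a fixed $\chi\in C^\infty_c(\CC)$ equal to~$1$ near~$0$, put $H_t(\zeta):=\chi(\zeta/\de)\,W_t(\zeta)$. Then $\|H\|_{C^k}=O(\de^2)$, so $B_H$ lies in the given neighborhood for small~$\de$.

The Poincar\'e map $G$ of~$B_H$ satisfies $G^m=F^m\circ R=S$ near~$p$. Thus $G^m$ preserves $|\zeta|^2$ on a small round disk~$V$ whose images $G^i(V)$, $0\leq i<m$, are disjoint. On their union~$U$, the function $h$ defined by $h(G^i(\zeta)):=|\zeta|^2$ is $G$-invariant, and its small positive levels are compact and regular. This proves the claim.

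Finally, for $j,k,l\geq1$, consider the fields whose Poincar\'e map has at least $nN_{j,k}(n)$ interior hyperbolic points of least period~$n$ for some $n\geq l$. They form an open set, which is dense in~$\cE$ by the claim and Lemma~\ref{L.key}. Condition~(iii) holds on the intersection of these sets, so Theorem~\ref{T.generic} is proved.

\section{Rigidity: proof of Theorem~\ref{T.rigidity}}\label{S.rigidity}

Let $Z:=\pd_\te$. For $u\in E_\la$, the Lie derivative $w:=(Z\cdot\nabla)u-(u\cdot\nabla)Z$ is again in~$E_\la$, because the rotations generated by~$Z$ preserve this space. Let $\Lambda$ be the set of those~$\la$ such that $w\neq0$ for some $u\in E_\la$.

\begin{lemma}\label{L.countable}
The set $\Lambda$ is countable and does not contain~$0$.
\end{lemma}

\begin{proof}
Since $u$ and $Z$ are divergence-free and $Z$ is a Killing field,
\[
w=\curl(u\times Z)\qquad\text{and}\qquad w=\nabla(u\cdot Z)+\la\,u\times Z\,.
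\]
Multiply both identities by $v\in E_\mu$ and integrate by parts. There are no boundary terms, as $u\times Z$ is normal and $v$ is tangent to~$\pd\Om$. We get
\[
\mu\int_\Om(u\times Z)\cdot v\,dx=\int_\Om w\cdot v\,dx=\la\int_\Om(u\times Z)\cdot v\,dx\,.
\]
Taking $v=w$ shows that $0\notin\Lambda$. Moreover, $w$ is orthogonal to $E_\mu$ for all $\mu\neq\la$. Choosing one $w\neq0$ for each $\la\in\Lambda$ thus gives an orthogonal family in the separable space $L^2(\Om,\RR^3)$, which must be countable.
\end{proof}

Let $\{\la_j\}$ be a sequence of nonzero numbers containing~$\Lambda$, and let $u=gX_*B$ be an MHS equilibrium, where $B\in\tcB$ satisfies~(ii). Every smooth first integral~$f$ of~$u$ is constant, because $f\circ X|_\Si$ is $\Pi_B$-invariant and all the orbits of~$u$ meet~$X(\Si)$. We now use Arnold's classical argument. The pressure is a first integral, so $u\times\curl u=0$. As $u$ does not vanish, $\curl u=\la u$ for a smooth function~$\la$. Taking the divergence shows that $\la$ is a first integral, so it is constant and $u\in E_\la$.

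Suppose that $w=0$. Then $u\times Z$ is curl-free, and it has zero circulation along the orbits of~$Z$, which generate the first homology of~$\BOm$. Hence $u\times Z=\nabla f$ for some $f\in C^\infty(\BOm)$. This function is a first integral of~$u$, so $u\times Z=0$. But then $r$ is a nonconstant first integral, which is impossible. Therefore $\la\in\Lambda$, and Theorem~\ref{T.rigidity} follows.

\appendix

\section{Genericity in the whole space of braided fields}\label{A.global}

Counting periodic points only gave us information on the set~$\cE$. The boundary map provides another obstruction, which is available everywhere. It is a form of Mather's invariant, whose behavior under localized perturbations is well known; see e.g.~\cite[Section 2]{EN}.

\begin{theorem}\label{T.global}
The braided fields that are topologically equivalent to no MHS equilibrium form a residual subset of~$\tcB$.
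\end{theorem}

\begin{proof}
Let $\cZ_{j,k}$ be the closure in~$\tcB$ of the set of fields~$B$ for which some smooth diffeomorphism~$X$ of~$\BOm$ satisfies
\[
X_*B\in E_{\la_j}\,,\qquad \|X_*B\|+\|X\|_{C^2}+\|X^{-1}\|_{C^2}\leq k\,.
\]
By Theorems~\ref{T.generic} and~\ref{T.rigidity}, it suffices to show that $\cZ_{j,k}$ has empty interior. By~(A) and the Arzel\`a--Ascoli theorem, each $B\in\cZ_{j,k}$ is conjugate to an analytic field~$u$ through a $C^1$ diffeomorphism~$X$. Sliding along the orbits of~$u$, we see that $\Pi_B|_{\pd\Si}$ is $C^1$-conjugate to an analytic circle diffeomorphism, namely the return map of~$u$ to an analytic curve in~$\pd\Om$ that is $C^1$-close to $X(\pd\Si)$. If $\cZ_{j,k}$ had interior points, Section~\ref{SS.MS} would thus yield a Morse--Smale diffeomorphism~$f$ of~$\pd\Si$ with a neighborhood made of maps that are $C^1$-conjugate to analytic ones.

Let $[a,b]$ be an arc between consecutive periodic points of~$f$, with $a$ repelling. Let $m$ be their common least period, and put $g:=f^m$. Consider $C^1$ diffeomorphisms $\ell_a:[a,b)\to[0,\infty)$ and $\ell_b:(a,b]\to[0,\infty)$ such that
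\[
\ell_a\circ g=g'(a)\,\ell_a\,,\qquad \ell_b\circ g=g'(b)\,\ell_b\,.
\]
Their germs at $a$ and~$b$ are unique up to constant factors, because a $C^1$ germ that commutes with a linear contraction is linear. An analytic map has analytic linearizations by Koenigs' theorem. Transporting them by the conjugacy, we find that $\ell_a,\ell_b$ exist and that $\ell_b\circ\ell_a^{-1}$ is analytic on $(0,\infty)$.

Fix $x\in(a,b)$ and a diffeomorphism $\rho\neq\id$, close to the identity and supported in the interior of $J:=[x,g(x)]$. The same discussion applies to $f\circ\rho$, whose $m$th iterate on $[a,b]$ is $g\circ\rho$. Normalize its linearizations $\tilde\ell_a,\tilde\ell_b$ to agree with $\ell_a,\ell_b$ near $a$ and~$b$, respectively. On~$J$ we have $(g\circ\rho)^{-n}=g^{-n}$ and $(g\circ\rho)^n=g^n\circ\rho$ for all $n\geq1$, so $\tilde\ell_a=\ell_a$ and $\tilde\ell_b=\ell_b\circ\rho$ there. Hence the analytic functions $\tilde\ell_b\circ\tilde\ell_a^{-1}$ and $\ell_b\circ\ell_a^{-1}$ agree on a subinterval of $\ell_a(J)$ but not on all of it. This contradiction proves the theorem.
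\end{proof}

\end{document}
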